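# A valence inequality for mixed modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the valence formula survives, as an asymptotically sharp inequality, when modular forms of many different weights are added. A non-zero sum of modular forms of weights $k,k-2,\dots,k-2p$ has at most $(1+o(1))d$ zeros in the standard fundamental domain as $p\to\infty$, where $d$ is the dimension of the space of such sums. In particular, a polynomial in $E_4$ and $E_6$ of weight at most $k$ has at most $(1+o(1))k^2/48$ zeros there, and the constant is optimal. The same inequality holds for quasimodular forms of large depth and for polynomials in $q$ and $j$. All results are proved for arbitrary complex coefficients, in any level, and for the zeros in any fixed disc $|q|\le r<1$.

## 1 Introduction

**A valence formula for mixed modular forms.** In a $d$-dimensional space of holomorphic functions one can always prescribe $d-1$ zeros. The valence formula says that, up to a bounded error, a modular form has no further zeros in a fundamental domain. Its proof breaks down for a sum of forms of different weights, whose zero set is not invariant under the modular group. Van Ittersum and Ringeling [vIR, Section 3] count the zeros of such a *mixed modular form* when it has two components, both with real Fourier coefficients. This paper concerns the case of many components.

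Let $\Gamma\le \mathrm{SL}_2(\mathbb Z)$ be a fixed subgroup of finite index $\mu$ containing $-1$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. All weights are even, and $M_k$ denotes the space of modular forms of weight $k$ for $\Gamma$. For $2p\le k$ put

$$M_{k,p}:=M_k\oplus M_{k-2}\oplus\dots\oplus M_{k-2p},\qquad\text{so that}\qquad \dim M_{k,p}=\frac{\mu\,p(k-p)}{12}+O(k).\tag{1.1}$$

For a holomorphic function $F$ of $q=e^{2\pi i\tau}$ on the unit disc, let $N(F;y_0)$ be its number of zeros in $|q|\le e^{-2\pi y_0}$. Zeros are counted with multiplicity, including the one at the cusp $q=0$. Thus the weighted number $N_\infty(F)$ of zeros in the standard fundamental domain $\mathcal F$ is at most $N(F;\frac12\sqrt3)$.

**Theorem 1.1.** *Let $\varepsilon,y_0>0$. If $p$ is sufficiently large in terms of $\varepsilon$, $y_0$ and $\Gamma$, then for all $k\ge 2p$ and all non-zero $F\in M_{k,p}$ we have*

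$$N(F;y_0)\le(1+\varepsilon)\dim M_{k,p}.$$

For $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $p=k/2$, it follows that the largest number of zeros in $\mathcal F$ of a polynomial in $E_4,E_6$ of weight at most $k$ is asymptotic to $k^2/48$. For $\Gamma=\Gamma_0(4)$ and $\theta(q)=\sum_{n\in\mathbb Z}q^{n^2}$, it follows that a plane curve of degree $n$ meets the transcendental curve

$$q\mapsto\bigl(\theta(q)^4,\theta(-q)^4\bigr)\qquad(|q|\le r<1)$$

at most $(\frac12+o(1))n^2$ times. The leading term does not depend on $r$.

**Quasimodular forms of large depth.** Let $\widetilde M_k^{\le p}=\bigoplus_{j\le p}M_{k-2j}E_2^j$ be the space of quasimodular forms of weight $k$ and depth at most $p$. It has the same dimension as $M_{k,p}$. In [vIR, Question 1] it is asked, for $\mathrm{SL}_2(\mathbb Z)$, whether this dimension bounds the number of zeros in each translate of $\mathcal F$. This is proved there in depth $1$ for real coefficients. For $\mathcal F$ itself, the answer is affirmative to leading order in large depth.

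**Theorem 1.2.** *Theorem 1.1 also holds with $\widetilde M_k^{\le p}$ in place of $M_{k,p}$.*

The zero at the cusp alone is the subject of a question of Kaneko and Koike [KK]. Pellarin [Pel] bounds its order by $\dim M_{(p+1)k}-1$. This is optimal for $p\le4$, and about twice the dimension for $p=k/2$. See also [Cra] for bounds that are valid modulo every integer.

**Further results.** The method also allows $q$ as a variable.

**Theorem 1.3.** *Let $\varepsilon,y_0,C>0$. If $p$ is sufficiently large and $p\le Ck$, then every non-zero $F=\sum_{j=0}^pf_j\,q^j$ with $f_j\in M_k$ satisfies*

$$N(F;y_0)\le(1+\varepsilon)(p+1)\dim M_k.$$

For instance, a non-zero polynomial $P(q,j(\tau))$ of degree at most $n$ in each variable has at most $(1+o(1))n^2$ zeros in $\mathcal F$. Philibert's zero lemma [Phi] gives roughly $9n^2$ for the order at the cusp alone.

More generally, the multiplicity estimates of transcendence theory, such as Nesterenko's [Nes] for $q,E_2,E_4,E_6$, bound the order at one point by a large multiple of the dimension. For polynomial bounds on the total number of zeros along transcendental curves, see [CY] and [Bin]. Theorems 1.1–1.3 count all zeros and have the constant $1$.

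**Extremal forms.** Specializing to the zero at the cusp gives asymptotically optimal Sturm bounds. The next statement is an asymptotic form of the question of Kaneko and Koike, together with its analogue in mixed weight.

**Corollary 1.4.** *Let $V_k$ be $M_{k,k/2}$ or $\widetilde M_k^{\le k/2}$, and let $d_k=\dim V_k$. Let $0<\varepsilon<1$ and let $k$ be sufficiently large. Then an element of $V_k$ is determined by its Fourier coefficients of index at most $(1+\varepsilon)d_k$, and its Fourier coefficients of index at most $(1-\varepsilon)d_k$ can be prescribed arbitrarily.*

**Corollary 1.5.** *Let $\mathbb T_k$ be the $\mathbb C$-algebra generated by the Hecke operators on the cusp forms for $\mathrm{SL}_2(\mathbb Z)$ of all weights up to $k$. As $k\to\infty$, it is spanned by the $T_n$ with $n\le(1+o(1))\dim\mathbb T_k$.*

We do not settle the exact inequalities asked for in [KK] and [vIR]. Also, our discs contain only a compact part of a translate of $\mathcal F$ whose cusp is not $i\infty$. Finally, the method is limited to two variables, which leaves the following open.

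**Question.** Does Theorem 1.1 hold for the space of all polynomials in $E_2,E_4,E_6$ of weight at most $k$?

**Contents.** In each theorem, $F$ is the restriction of a function $\mathbf F$ on a complex surface to a transcendental curve. By modularity this curve has many sheets. If $F$ has too many zeros, then $\mathbf F$ is exponentially small on many of these sheets. We take a point where $|\mathbf F|$ is maximal relative to a suitable weight, and show that a small holomorphic disc through it contains more approximate zeros than Jensen's formula allows.

Looking at the maximum of $y^{k/2}|f|$ goes back to Siegel [Sie]. Comparing the density of a set with the curvature of a weight is the basic idea of the sampling theorems of Beurling [Beu], Lyubarskii [Lyu] and Seip–Wallstén [SW]. The optimal constant comes from the choice of the weight and of the disc.

Section 2 collects the common tools. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, and the corollaries in Section 6.

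## 2 Set-up: zeros and approximate zeros

We write $\tau=x+iy$ for a point of the upper half plane $\mathfrak h$, and $e(z)=e^{2\pi iz}$.

**Bottom rows.** For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, the class $x_\gamma:=\operatorname{Re}\gamma i\in\mathbb R/\mathbb Z$ depends only on the row $(c,d)$. For $\tau$ in a compact subset of $\mathfrak h$ we have

$$\operatorname{Re}\gamma\tau=x_\gamma+O\bigl((c^2+d^2)^{-1}\bigr).\tag{2.1}$$

We use the following case of a theorem of Good [Goo]. The number of double cosets $\langle T\rangle\gamma\langle T\rangle\subset\Gamma$ with $0<c\le X$ is asymptotic to $3X^2/(\pi^2\mu)$, and the corresponding pairs $(a/c,d/c)$ become equidistributed in $(\mathbb R/\mathbb Z)^2$ as $X\to\infty$. For $\mathrm{SL}_2(\mathbb Z)$ this also follows from Weil's bound for Kloosterman sums.

**Lemma 2.1.** *Let $(c,d)$ run over the bottom rows of $\Gamma$. As $p\to\infty$, the counting measure of the points $(x_\gamma,c/\sqrt p,d/\sqrt p)$, divided by $p$, converges vaguely to $6/(\pi^2\mu)$ times Lebesgue measure on $\mathbb R/\mathbb Z\times\mathbb R^2$.*

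*Proof.* The rows are integral, so in a bounded region a thin strip around $c=0$ carries little mass. As $-1\in\Gamma$, we may therefore assume $c\gg\sqrt p$. Then $x_\gamma=a/c+O(1/p)$. Right multiplication by $T$ fixes $a$ and $c$ and increases $d/c$ by $1$. Hence Good's theorem gives the limiting density $6c/(\pi^2\mu)$ in the rescaled coordinates $(x,c,d/c)$, which is the claim. ∎

**Two lemmas in one variable.** The first lemma keeps maxima away from the cusps.

**Lemma 2.2.** *Let $h$ be holomorphic on $\mathfrak h$, and suppose that $e(-m\tau)h(\tau)$ is bounded on every half plane $y\ge y'>0$. Suppose that $\log|h(\tau)|\le\Phi(y)$ for a differentiable function $\Phi$, with equality at a point of imaginary part $y_1$. Then $\Phi'(y_1)\le-2\pi m$.*

*Proof.* For $y'<y_1$, the maximum principle for bounded functions on a half plane gives $\Phi(y_1)+2\pi my_1\le\Phi(y')+2\pi my'$. ∎

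The second is Jensen's inequality for approximate zeros.

**Lemma 2.3.** *Let $s\in\{1,2\}$, and let $C,\eta,r,p>0$ satisfy $C(2r)^s\le\eta/4$ and $\eta p\ge2$. Let $h$ be holomorphic on $|z|\le r$ with $|h(0)|=1$, and let $S$ be a finite subset of $|z|<r$. Assume that*

1. *for all $z\in S$ and $R>0$, at most $CpR^s$ other points of $S$ lie within distance $R$ of $z$;*
2. *$|h|\le e^{-\eta p}$ on $S$;*
3. *on $|z|=r$ we have $\log|h|\le\Psi$ for a continuous function $\Psi\ge-\eta p/2$.*

*Then*

$$\sum_{z\in S}\log\frac r{|z|}\le\int_0^1\Psi\bigl(r\,e(\xi)\bigr)\,d\xi+\log4 .$$

*Proof.* Put $B=Cp(2r)^s\le\eta p/4$ and $n=\#S-1$, so that $n\le B$. By (1), the $l$-th nearest neighbour of a point of $S$ is at distance at least $(l/Cp)^{1/s}$. Hence on $|z|\le r$ each Lagrange basis polynomial of $S$ is bounded by

$$\prod_{l=1}^n2r\Bigl(\frac{Cp}l\Bigr)^{1/s}=\Bigl(\frac{B^n}{n!}\Bigr)^{1/s}\le e^B.$$

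The polynomial $P$ interpolating $h$ on $S$ therefore satisfies $|P|\le(B+1)e^{B-\eta p}\le e^{-\eta p/2}\le\frac12$ on this disc. The function $h-P$ vanishes on $S$, has modulus at least $\frac12$ at $0$, and has modulus at most $2e^\Psi$ on the circle. Apply Jensen's formula to it. ∎

**A sequence of counterexamples.** All three theorems are proved by contradiction. If one of them fails, there is a sequence of triples $(k,p,F)$ with $p\to\infty$ for which $N(F;y_0)$ exceeds $1+\varepsilon$ times the dimension. We omit the index of the sequence. Limits are taken along it, and we pass to subsequences freely. In each case $F$ is built from modular forms $f_0,\dots,f_p$.

Multiply $F$ by $(\Delta E_4E_6)^m$, where $m=\lceil2\delta k\rceil$ and $\delta>0$ is small and fixed. This replaces $k$ by $k+22m$, leaves $p$ unchanged and removes no zeros. It multiplies the dimension by $1+O(\delta)+o(1)$. We may thus assume the following.

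* **(A)** Every $f_j$ is divisible by $(\Delta E_4E_6)^m$, where $m\ge\delta k$.
* **(B)** In Theorems 1.1 and 1.2, the ratio $\beta:=p/k$ is at most $\frac12-\delta$ and converges to some $\beta_*\ge0$.
* **(C)** Zeros $q_1,\dots,q_N$ of $F$ in $|q|\le e^{-2\pi y_0}$ have been selected, with multiplicity, such that $N/(kp)\to\nu<\infty$. Here $\nu>\mu(1-\beta_*)/12$ in Theorems 1.1 and 1.2, and $\nu>\mu/12$ in Theorem 1.3.

The averages of Poisson kernels

$$\omega_F(x):=\frac1N\sum_{l=1}^N\frac{1-|q_l|^2}{|e(x)-q_l|^2}$$

are equicontinuous, and are bounded above and below by positive constants. So we may also assume that they converge uniformly to a continuous function $\omega>0$ with $\int_0^1\omega=1$.

The zeros of $F$ enter the proofs only through the next lemma.

**Lemma 2.4.** *Let $G$ be holomorphic on $|q|<1$ and vanish at $q_1,\dots,q_N$, with multiplicity. Suppose that*

$$\Bigl|G\Bigl(x+\frac i{pt}\Bigr)\Bigr|\le e^{k\psi(t)}\qquad(x\in\mathbb R,\ t>0),$$

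*where $G$ and $\psi$ vary along the sequence and $t\psi'(t)$ converges locally uniformly to a continuous function $\alpha_*(t)$. Let $\mathcal K$ be a compact subset of*

$$\{(x,t)\in\mathbb R/\mathbb Z\times(0,\infty)\mid t\,\alpha_*(t)<2\pi\nu\,\omega(x)\}.$$

*Then there is an $\eta>0$ such that eventually $|G(x+\frac i{pt})|\le e^{k\psi(t)-2\eta k}$ on $\mathcal K$.*

*Proof.* Let $0<y'<y$ be small and $R=e^{-2\pi y'}$. For $q=e(x+iy)$, the Blaschke factor $B_l(q)=R(q-q_l)/(R^2-\overline{q_l}q)$ satisfies

$$-2\log|B_l|\ge1-|B_l|^2=\frac{(R^2-|q|^2)(R^2-|q_l|^2)}{|R^2-\overline{q_l}q|^2}=4\pi(y-y')\frac{1-|q_l|^2}{|e(x)-q_l|^2}+O(y^2).$$

Take $y=1/(pt)$ and $y'=1/(p(t+s))$ with $s>0$ fixed, and apply the maximum principle to $G/\prod_lB_l$ on $|q|\le R$. Since $Ny^2=o(k)$, we obtain, uniformly on $\mathcal K$,

$$\frac1k\log\Bigl|G\Bigl(x+\frac i{pt}\Bigr)\Bigr|-\psi(t)\le\int_t^{t+s}\bigl(\xi\,\alpha_*(\xi)-2\pi\nu\,\omega(x)\bigr)\frac{d\xi}{\xi^2}+o(1).$$

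For small $s$ the integral is bounded above by a negative constant on $\mathcal K$. ∎

## 3 Zeros of mixed modular forms

Write $F=\sum_{j=0}^pf_j$ with $f_j\in M_{k-2j}$. The group $\mathrm{SL}_2(\mathbb Z)$ acts on $\mathfrak h\times\mathbb C^*$ by $\gamma(\tau,v)=(\gamma\tau,v/(c\tau+d))$, and this action preserves

$$t:=|v|^2/y.$$

The function

$$\mathbf F(\tau,v):=\sum_{j=0}^pf_j(\tau)\,(\sqrt p\,v)^{k-2j}$$

is invariant under $\Gamma$. For $\gamma\in\Gamma$ we have

$$\mathbf F(\tau,v)=F(\gamma\tau)\quad\text{and}\quad\operatorname{Im}\gamma\tau=\frac1{pt}\qquad\text{if } v=\frac{c\tau+d}{\sqrt p}.\tag{3.1}$$

In particular, $F=0$ forces all $f_j$ to vanish, so the sum in (1.1) is direct.

**The weight.** For $u\ge0$, let $\Theta(u)$ be the measure of $\{x\in\mathbb R/\mathbb Z\mid\nu\,\omega(x)>u\}$. This function is non-increasing and has integral $\nu$. By (C) we can fix $0<\sigma<\delta^2$ such that $12\nu/\mu>1-\beta_*+2\sigma$.

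**Lemma 3.1.** *There is a smooth non-increasing function $\vartheta$ on $[0,\infty)$, bounded below by a positive constant, such that $A(u):=\frac{12}\mu\int_0^u\vartheta$ has the property*

$$A(u)\le1-\beta_*+2\sigma\quad\Longrightarrow\quad\vartheta(u)<\Theta(u).$$

*Proof.* Let $\vartheta_1(u)$ be $1-s$ times a smooth average of $\Theta$ over $[u,u+s]$. It is smooth, non-increasing and at most $(1-s)\Theta$. For small $s>0$ we have $\frac{12}\mu\int_0^\infty\vartheta_1>1-\beta_*+2\sigma$. Define $u_2$ by $\frac{12}\mu\int_0^{u_2}\vartheta_1=1-\beta_*+2\sigma$. Then $\Theta(u_2)>0$, and $\vartheta=\vartheta_1+\frac12s\,\Theta(u_2)$ is as required. ∎

We define a function $\alpha>0$ of $t$ parametrically by

$$\alpha^2=\bigl(\tfrac12-\beta\bigr)^2+\beta\,\bigl(A(u)-\sigma\bigr),\qquad t=\frac{2\pi u}\alpha\qquad(u>0).\tag{3.2}$$

As a function of $u$, the expression $\alpha^2$ is concave, non-decreasing and positive at $0$. Hence $\frac12\le d\log t/d\log u\le1$, and $u\mapsto t$ is a diffeomorphism of $(0,\infty)$. Both $u$ and $\alpha$ are smooth functions of $(\beta,t)\in[0,\frac12-\delta]\times(0,\infty)$. We write $\alpha_*$ for $\alpha$ at $\beta=\beta_*$.

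Choose $\psi$ with $t\psi'=\alpha$, and put $\kappa=t\alpha'\ge0$. Since $u=\alpha t/2\pi$, differentiating (3.2) gives $2\alpha\kappa=\beta A'(u)\,t(\alpha+\kappa)/2\pi$, that is,

$$\frac{\alpha\kappa}{\alpha+\kappa}=\frac{3\beta\,t\,\vartheta(u)}{\pi\mu}.\tag{3.3}$$

Our weight is $e^{k\psi(t)}$. The left side of (3.3) measures its curvature on a well-chosen disc, as we now show.

**The disc.** Every point $(\tau,v)$ determines real numbers $\mathbf c,\mathbf d$ by $v=\mathbf c\tau+\mathbf d$.

**Lemma 3.2.** *At a point $(\tau,v)\in\mathfrak h\times\mathbb C^*$ put*

$$\dot\tau=\frac{2iy}{\overline v}\,\frac\kappa{\alpha+\kappa},\qquad\dot v=1+\mathbf c\,\dot\tau,\qquad\iota(z)=(\tau+z\dot\tau,\ v+z\dot v).$$

*At $z=0$, the map $z\mapsto(\mathbf c,\mathbf d)(\iota(z))$ has Jacobian of absolute value $1/y$, and*

$$\partial_z\partial_{\overline z}\;k\psi\bigl(t(\iota(z))\bigr)=\frac{3p\,\vartheta(u)}{\pi\mu\,y}.$$

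*Proof.* Differentiating $v=\mathbf c\tau+\mathbf d$ along the disc gives $dz=\tau\,d\mathbf c+d\mathbf d$ at $z=0$, whence the Jacobian.

Put $X=\overline v\dot\tau/(2iyv)=\kappa/((\alpha+\kappa)v)$. Using $2iy\,\mathbf c=v-\overline v$, we find

$$\partial_z\log t=\frac{\dot v}v-\frac{\dot\tau}{2iy}=\frac1v-X,\qquad\partial_z\partial_{\overline z}\log t=\frac{|\dot\tau|^2}{4y^2}=|X|^2.$$

Therefore

$$\partial_z\partial_{\overline z}\,\psi=\alpha|X|^2+\kappa\Bigl|\frac1v-X\Bigr|^2=\frac{\alpha\kappa}{(\alpha+\kappa)|v|^2}.$$

Now use (3.3) and $k\beta=p$. ∎

*Remark.* The obvious disc, on which $\tau$ is constant, would give $\kappa$ in place of $\alpha\kappa/(\alpha+\kappa)$. For $p=k/2$ and all zeros at the cusp, the ideal weight has $\alpha=\kappa=6t/(\pi\mu)$. So tilting the disc gains exactly a factor $2$ in that case.

*Proof of Theorem 1.1.* We work with the sequence from Section 2.

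*The maximum.* Consider the $\Gamma$-invariant function $|\mathbf F|\,e^{-k\psi(t)}$. By (A) the $f_j$ are cusp forms, and

$$|\mathbf F|\le\sum_j y^{k/2-j}|f_j(\tau)|\,(pt)^{k/2-j}.$$

Also, $\alpha$ tends to a limit less than $\frac12-\beta$ as $t\to0$, and to infinity as $t\to\infty$. Hence this function tends to $0$ at infinity in $\Gamma\backslash(\mathfrak h\times\mathbb C^*)$. After scaling $F$, we have

$$|\mathbf F(\tau,v)|\le e^{k\psi(t)}\tag{3.4}$$

everywhere, with equality at a point $(\tau_1,v_1)$. Let $t_1,u_1$ be the corresponding values of $t,u$.

*The maximum stays in a compact set.* The polynomial $\mathbf F(\tau_1,\cdot)$ has exponents between $k-2p$ and $k$. If $\mathcal M(R)$ is its maximum on $|v|=R$, then $\mathcal M(R)/R^{k-2p}$ is non-decreasing and $\mathcal M(R)/R^k$ is non-increasing. The majorant (3.4) touches $\mathcal M$ at $R=|v_1|$, so

$$k-2p\le2k\,\alpha(t_1)\le k.$$

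By (3.2) this means that

$$\sigma\le A(u_1)\le1-\beta+\sigma.\tag{3.5}$$

Thus $u_1$ and $t_1$ remain in compact subsets of $(0,\infty)$.

Next let $g\in\mathrm{SL}_2(\mathbb Z)$, and write $g(\tau_1,v_1)=(g\tau_1,v')$. Apply Lemma 2.2 to $h(\tau)=\mathbf F(g^{-1}(\tau,v'))$ and $\Phi(y)=k\psi(|v'|^2/y)$; this is allowed by (A). It gives

$$\operatorname{Im}g\tau_1\le\frac{k\,\alpha(t_1)}{2\pi m}\le\frac1{4\pi\delta}.$$

So, after translating by $\Gamma$, we may assume that $(\tau_1,v_1)$ converges in $\mathfrak h\times\mathbb C^*$. Let $y_*,t_*,u_*$ be the limits of $\operatorname{Im}\tau_1,t_1,u_1$. By (3.5) and Lemma 3.1 we have $\vartheta(u_*)<\Theta(u_*)$. Hence there is a finite union of closed intervals $I\subset\mathbb R/\mathbb Z$ with

$$\nu\,\omega>u_*\ \text{ on } I\qquad\text{and}\qquad|I|>\vartheta(u_*).\tag{3.6}$$

*Approximate zeros.* By (3.1) with $\gamma=1$ and (3.4), the function $G=F$ satisfies the hypothesis of Lemma 2.4. As $t_*\alpha_*(t_*)=2\pi u_*$, that lemma applies to a compact neighbourhood $\mathcal K$ of $I\times\{t_*\}$. Let $\eta$ be the resulting constant.

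Let $\iota$ be the disc of Lemma 3.2 through $(\tau_1,v_1)$, and put $\Xi=(\mathbf c,\mathbf d)\circ\iota$. On a fixed neighbourhood of $0$, the maps $\Xi$ are diffeomorphisms onto their images, and they converge smoothly to such a diffeomorphism. Fix a small $r>0$ and let

$$S=\{z\mid |z|<r,\ \sqrt p\,\Xi(z)\text{ is the bottom row of some }\gamma\in\Gamma\text{ with }x_\gamma\in I\}.$$

Since bottom rows are integral, $S$ satisfies condition (1) of Lemma 2.3 with $s=2$ and a constant $C$ independent of $r$. If $z\in S$ and $\iota(z)=(\tau,v)$, then eventually $(\operatorname{Re}\gamma\tau,t)\in\mathcal K$ by (2.1). So (3.1) gives

$$|\mathbf F(\iota(z))|\le e^{k\psi(t(\iota(z)))-2\eta k}\qquad(z\in S).\tag{3.7}$$

Moreover, $\log(r/|z|)$ has integral $\frac12\pi r^2$ over the disc $|z|<r$. Lemmas 2.1 and 3.2 therefore give

$$\liminf\frac1p\sum_{z\in S}\log\frac r{|z|}\ge\frac{3|I|}{\pi\mu\,y_*}\,r^2-O(r^3).\tag{3.8}$$

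*Jensen's inequality.* Write

$$k\psi(t)=(k-2p)\log|v|-\bigl(\tfrac k2-p\bigr)\log y+p\,\widetilde\psi(t),\qquad\text{where}\quad t\,\widetilde\psi'(t)=\frac{A(u)-\sigma}{\alpha+\frac12-\beta}.$$

The first term is harmonic on the disc. The derivatives of $\widetilde\psi$ near $t_*$ are bounded uniformly in $\beta$. In particular $\kappa=O(\beta)$, so that $\dot\tau=O(\beta)$. Hence the third derivatives of the last two terms along the disc are $O(p)$. By Taylor's formula and Lemma 3.2, there is a holomorphic function $P$ on a fixed neighbourhood of $0$ such that

$$k\psi(t(\iota(z)))=\operatorname{Re}P(z)+pQ|z|^2+O(p|z|^3),\qquad Q\to\frac{3\,\vartheta(u_*)}{\pi\mu\,y_*}.$$

Put $h(z)=\mathbf F(\iota(z))\,e^{-P(z)}$. Then $|h(0)|=1$, and (3.4) gives $\log|h|\le pQr^2+O(pr^3)$ on $|z|\le r$. For small $r$, (3.7) gives $|h|\le e^{-\eta p}$ on $S$. Thus Lemma 2.3 applies, and together with (3.8) it yields

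$$\frac{3|I|}{\pi\mu\,y_*}\,r^2\le\frac{3\,\vartheta(u_*)}{\pi\mu\,y_*}\,r^2+O(r^3).$$

Letting $r\to0$ gives $|I|\le\vartheta(u_*)$, which contradicts (3.6). ∎

## 4 Zeros of quasimodular forms

Write $F=\sum_{j=0}^pf_jE_2^j$ with $f_j\in M_{k-2j}$. As in [vIR, Section 4], we regard $\lambda=-d/c$ in the transformation law as a second variable. For $\lambda\in\mathbb P^1(\mathbb C)$ with $\lambda\ne\tau$, put

$$\mathbf E(\tau,\lambda):=E_2(\tau)+\frac{12}{2\pi i}\frac1{\tau-\lambda},\qquad\mathbf F(\tau,\lambda):=\sum_{j=0}^pf_j(\tau)\,\mathbf E(\tau,\lambda)^j.$$

We have $\mathbf E(\gamma\tau,\gamma\lambda)=(c\tau+d)^2\,\mathbf E(\tau,\lambda)$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Hence $y^{k/2}|\mathbf F|$ is invariant under $\Gamma$, and $\mathbf F(\tau,\infty)=F(\tau)$.

**A Bernstein inequality.** As a rational function of $\lambda$, the function $\mathbf F$ has degree at most $p$. The next lemma shows that near the real line it grows only as if its degree were $p(1-\beta)$. Again the gain comes from a disc on which $\tau$ varies.

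**Lemma 4.1.** *Let $0<\beta=p/k\le\frac12-\delta$, and suppose that $y^{k/2}|\mathbf F|\le1$ on $\mathfrak h\times\mathbb P^1(\mathbb R)$. Then the same bound holds for $\operatorname{Im}\lambda<0$. If $\operatorname{Im}\lambda>0$ and $\varrho:=|\tau-\lambda|/|\tau-\overline\lambda|\ge\frac12$, then*

$$\log\bigl(y^{k/2}|\mathbf F(\tau,\lambda)|\bigr)\le p(1-\beta)(1-\varrho)+O_\delta\bigl(p(1-\varrho)^2\bigr).$$

*Proof.* The first statement is the maximum principle in $\lambda$.

For the second, put $s=\beta/(1-\beta)$ and define $w\in[\varrho,1)$ by $\varrho=w(1-s)/(1-sw^2)$. This is the pseudo-hyperbolic distance between $sw$ and $w$ in the unit disc. So there is a Möbius map $g$ from the unit disc onto $\mathfrak h$ with $g(sw)=\tau$ and $g(w)=\lambda$. The function

$$H(\zeta)=\zeta^p\,\bigl(\tfrac12g'(s\zeta)\bigr)^{k/2}\,\mathbf F\bigl(g(s\zeta),g(\zeta)\bigr)$$

is holomorphic on $|\zeta|\le1$, because $g(s\zeta)-g(\zeta)$ vanishes only at $\zeta=0$, and to first order there.

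Since $\operatorname{Im}g(\xi)=\frac12|g'(\xi)|(1-|\xi|^2)$, we have $|H|\le(1-s^2)^{-k/2}$ on the unit circle, and hence at $\zeta=w$. This gives

$$y^{k/2}|\mathbf F(\tau,\lambda)|\le w^{-p}\Bigl(\frac{1-s^2w^2}{1-s^2}\Bigr)^{k/2}.$$

The logarithm of the right side is at most

$$\Bigl(p+\frac{ks^2}{1-s^2}\Bigr)(1-w)+O\bigl(p(1-w)^2\bigr)=\frac{p(1-\beta)}{1-2\beta}(1-w)+O\bigl(p(1-w)^2\bigr).$$

Finally, $1-w\le1-\varrho$ and

$$1-\varrho=(1-w)\frac{1+sw}{1-sw^2}=\frac{1-w}{1-2\beta}+O_\delta\bigl((1-w)^2\bigr).$$

Substituting this proves the lemma. ∎

*Proof of Theorem 1.2.* We work with the sequence from Section 2.

*The maximum.* By (A), the function $y^{k/2}|\mathbf F|$ attains a maximum on $\mathfrak h\times\mathbb P^1(\mathbb R)$, say at $(\tau_1,\lambda_1)$. Scale $F$ so that this maximum is $1$. For $g\in\mathrm{SL}_2(\mathbb Z)$, apply Lemma 2.2 to

$$\sum_j(f_j|g^{-1})(\tau)\,\mathbf E(\tau,g\lambda_1)^j\qquad\text{and}\qquad\Phi(y)=-\tfrac k2\log y.$$

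This gives $\operatorname{Im}g\tau_1\le1/(4\pi\delta)$. So we may assume that $\tau_1$ stays in a compact set.

Choose $g_1\in\mathrm{SL}_2(\mathbb R)$ with $g_1i=\tau_1$ and $g_10=\lambda_1$. We may assume that $g_1$ converges. Put

$$h(z)=(\operatorname{Im}\tau_1)^{k/2}\,\mathbf F(\tau_1,g_1z)\qquad(|z|<1).$$

Then $|h(0)|=1$. For $\operatorname{Im}z>0$ we have $\varrho=|z-i|/|z+i|=1-2\operatorname{Im}z+O(|z|^2)$. So for small $z$, Lemma 4.1 gives

$$\log|h(z)|\le2p(1-\beta)\max(\operatorname{Im}z,0)+O(p|z|^2).\tag{4.1}$$

*Approximate zeros.* Lemma 2.4 applies to $G=F$ with $\psi(t)=\frac12\log(pt)$. For small $\sigma>0$ we take

$$\mathcal K=\{(x,t)\mid\sigma\le t\le4\pi\nu\,\omega(x)-\sigma\},\tag{4.2}$$

which has area $4\pi\nu-2\sigma$.

For $\gamma\in\Gamma$, let $(c',d')=(c,d)g_1$ be the bottom row of $\gamma g_1$, and put $z_\gamma=-d'/c'$ and $t_\gamma=(c'^2+d'^2)/p$. Then $\operatorname{Im}\gamma\tau_1=1/(pt_\gamma)$ and $g_1z_\gamma=\gamma^{-1}\infty$. By invariance,

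$$|h(z_\gamma)|=(\operatorname{Im}\gamma\tau_1)^{k/2}\,|F(\gamma\tau_1)|.$$

Let $S$ be the set of $z_\gamma\in(-r,r)$ with $(\operatorname{Re}\gamma\tau_1,t_\gamma)\in\mathcal K$. Then $|h|\le e^{-2\eta k}$ on $S$.

Two non-proportional rows $(c',d')$ have a non-zero integer as determinant, and here $c'=O(\sqrt p)$. So distinct points of $S$ are at distance $\gg1/p$, and condition (1) of Lemma 2.3 holds with $s=1$.

On $c'>0$, Lebesgue measure in $(c',d')$ equals $\frac p2\,dt\,dz/(1+z^2)$. By Lemma 2.1 and (2.1), the counting measure of $S$, divided by $p$, therefore converges to

$$\frac3{\pi^2\mu}\,(4\pi\nu-2\sigma)\,\frac{dz}{1+z^2}\qquad\text{on }(-r,r).$$

*Jensen's inequality.* We have $\int_{-r}^r\log(r/|z|)\,dz=2r$, and $\max(\operatorname{Im}z,0)$ has mean $r/\pi$ on $|z|=r$. For small $r$, Lemma 2.3 and (4.1) give

$$\frac6{\pi^2\mu}\,(4\pi\nu-2\sigma)\,r\le\frac2\pi\,(1-\beta_*)\,r+O(r^2).$$

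Letting $r\to0$ and then $\sigma\to0$, we obtain $\nu\le\mu(1-\beta_*)/12$. This contradicts (C). ∎

## 5 Zeros of polynomials in $q$ with modular coefficients

*Proof of Theorem 1.3.* We work with the sequence from Section 2. For $F=\sum_jf_jq^j$, put $\mathbf F(\tau,z)=\sum_jf_j(\tau)\,e(jz)$. For $\gamma\in\Gamma$ we have

$$y^{k/2}|\mathbf F(\tau,\gamma\tau)|=(\operatorname{Im}\gamma\tau)^{k/2}|F(\gamma\tau)|.\tag{5.1}$$

The weight is now built from the potential

$$U(z)=\int_0^1\log|e(z)-e(x)|\,\omega(x)\,dx.$$

It is continuous and subharmonic on $\mathbb C$, with Riesz measure $\omega(x)\,dx$ on $\mathbb R$.

*The maximum.* Scale $F$ so that

$$y^{k/2}|\mathbf F(\tau,z)|\le e^{pU(z)}\tag{5.2}$$

on $\mathfrak h\times\mathbb R$, with equality at a point $(\tau_1,x_1)$ with $x_1\in[0,1]$. Since $\mathbf F$ is a polynomial of degree at most $p$ in $e(z)$, the maximum principle inside and outside the unit circle extends (5.2) to all $z\in\mathbb C$.

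As before, Lemma 2.2 allows us to assume that $\tau_1$ converges in $\mathfrak h$. Its limit is not an elliptic point of $\mathrm{SL}_2(\mathbb Z)$. To see this, use a disc coordinate $w$ centred at such a point. The modular form $\mathbf F(\cdot,x_1)\,e^{-pU(x_1)}$ becomes a function bounded by $(1-|w|^2)^{-k/2}$, and by (A) it vanishes to order at least $\delta k$ at $0$. By the Schwarz lemma its modulus is at most $(2|w|)^{\delta k}(4/3)^{k/2}$ for $|w|\le\frac12$. This is less than $1$ on a fixed neighbourhood of $0$, so equality in (5.2) cannot occur there.

Consequently, the points $\gamma\tau_1$ with $\gamma\in\Gamma/\{\pm1\}$ are at mutual hyperbolic distance $\gg1$. We may also assume that $x_1\to x_*$.

*Approximate zeros.* On $\mathfrak h$, the function $U$ is the real part of a holomorphic function $W$ of $q$ on the unit disc. By (5.2), Lemma 2.4 applies to $G=Fe^{-pW}$, with $\psi(t)=\frac12\log(pt)$ and the set $\mathcal K$ from (4.2). Put

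$$h(z)=(\operatorname{Im}\tau_1)^{k/2}\,\mathbf F(\tau_1,x_1+z)\,e^{-pU(x_1)},\qquad\Psi(z)=p\,U(x_1+z)-p\,U(x_1).$$

Then $|h(0)|=1$ and $\log|h|\le\Psi$.

Let $S$ consist of the points $\gamma\tau_1-x_1$ in $|z|<r$ for which $\gamma\tau_1=x+\frac i{pt}$ with $(x,t)\in\mathcal K$. These points are at mutual distance $\gg1/p$ and lie within $O(1/p)$ of $\mathbb R$. So condition (1) of Lemma 2.3 holds with $s=1$.

By (5.1) we have $\log|h|\le\Psi-2\eta k$ on $S$. Since $k\gg p$ and $U$ is continuous, conditions (2) and (3) hold for small $r$, after decreasing $\eta$.

*Jensen's inequality.* By Lemma 2.1 and (2.1), the points $\gamma\tau_1$ have limiting density $\frac{3p}{\pi\mu}\,dx\,dt$. So Lemma 2.3, together with Jensen's formula for $U$, gives

$$\int_{-r}^r\log\frac r{|x|}\,\Bigl(\frac{12\nu}\mu\,\omega(x_*+x)-\frac{6\sigma}{\pi\mu}\Bigr)dx\le\int_{-r}^r\log\frac r{|x|}\;\omega(x_*+x)\,dx.$$

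As $12\nu/\mu>1$ and $\min\omega>0$, this is false if $\sigma$ was chosen small enough. ∎

The statement about $P(q,j)$ in the introduction follows by applying the theorem to $\Delta^nP(q,j)$, with $k=12n$ and $p=n$.

## 6 Orders of vanishing at the cusp

*Proof of Corollary 1.4.* Let $Z_k$ be the set of orders at $q=0$ of the non-zero elements of $V_k$. It has $d_k\sim\mu k^2/48$ elements. By Theorems 1.1 and 1.2,

$$Z_k\subset[0,(1+o(1))d_k],\tag{6.1}$$

which is the first assertion.

For the second, it suffices to show that $Z_k$ contains every integer $0\le n\le(1-\varepsilon)d_k$. Multiplication gives $Z_l+Z_{l'}\subset Z_{l+l'}$. In particular $Z_l\subset Z_{l+2}$, because $V_2$ contains $1$ or $E_2$. Bounded values of $n$ are covered by $\Delta^n$.

For large $n$, let $l$ be the least even integer with $d_l\ge n$, and let $l'=2\lceil\varepsilon l/10\rceil$. By (6.1), the set $Z_l$ misses only $o(n)$ integers in $[0,n]$, whereas $n-Z_{l'}$ contains $\gg\varepsilon^2n$ of them. The two sets therefore meet, so $n\in Z_{l+l'}$. Finally $d_{l+l'}\le(1+\varepsilon)n<d_k$, whence $l+l'\le k$ and $n\in Z_k$. ∎

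*Proof of Corollary 1.5.* The normalized cuspidal eigenforms $g$ of weight at most $k$ identify $\mathbb T_k$ with $\prod_g\mathbb C$, by $T_n\mapsto(a_n(g))_g$. In particular $\dim\mathbb T_k\sim k^2/48$. A linear form $(c_g)$ annihilating $T_1,\dots,T_n$ gives a mixed modular form $\sum_gc_g\,g$ vanishing to order greater than $n$ at the cusp. If $n\ge(1+\varepsilon)k^2/48$ and $k$ is large, this form is zero by Theorem 1.1, and so all $c_g$ vanish. ∎

## References

[Beu] A. Beurling, *The collected works of Arne Beurling, Vol. 2: Harmonic analysis*, Birkhäuser, 1989.

[Bin] G. Binyamini, *Point counting for foliations over number fields*, arXiv:2009.00892.

[CY] G. Comte and Y. Yomdin, *Zeroes and rational points of analytic functions*, arXiv:1608.02455.

[Cra] W. Craig, *New types of Sturm bounds via $p$-adic transfer methods*, arXiv:2602.10240.

[Goo] A. Good, *Local analysis of Selberg's trace formula*, Lecture Notes in Mathematics 1040, Springer, 1983.

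[vIR] J.-W. van Ittersum and B. Ringeling, *Critical points of modular forms*, arXiv:2204.00432.

[KK] M. Kaneko and M. Koike, *On extremal quasimodular forms*, Kyushu J. Math. 60 (2006), 457–470.

[Lyu] Yu. I. Lyubarskii, *Frames in the Bargmann space of entire functions*, Adv. Soviet Math. 11 (1992), 167–180.

[Nes] Yu. V. Nesterenko, *Modular functions and transcendence questions*, Sb. Math. 187 (1996), 1319–1348.

[Pel] F. Pellarin, with an appendix by G. Nebe, *On extremal quasi-modular forms after Kaneko and Koike*, arXiv:1910.11668.

[Phi] G. Philibert, *Un lemme de zéros modulaire*, J. Number Theory 66 (1997), 306–313.

[SW] K. Seip and R. Wallstén, *Density theorems for sampling and interpolation in the Bargmann–Fock space II*, J. Reine Angew. Math. 429 (1992), 107–113.

[Sie] C. L. Siegel, *Einführung in die Theorie der Modulfunktionen $n$-ten Grades*, Math. Ann. 116 (1939), 617–657.
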